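\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\dif{\mathrm{d}}
\def\Rp{\operatorname{Re}\psi}

\begin{document}

\title[Semi-linear PIDE at and below the critical order]
{Semi-linear partial integro-differential systems driven by L\'evy
processes: global solutions at and below the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H30, 35R09, 60G51}
\keywords{L\'evy process, fractal Burgers equation, critical dissipation,
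singular L\'evy measure, entropy}

\begin{abstract}
We study the system $\partial_tu+\cL u+G_t(x,u)\cdot\nabla u+F_t(x,u)=0$
with bounded Lipschitz data, where $\cL$ generates a L\'evy process with
exponent $\psi$. We prove that all solutions are global as soon as
$\Rp(\xi)\ge c|\xi|$ for large $|\xi|$. No upper bound, symmetry or density
of the L\'evy measure is assumed. This settles the critical case left open
by X.~Zhang in 2012: when $\Rp(\xi)\asymp|\xi|^\alpha$, global solvability
for all data holds if and only if $\alpha\ge1$. Below the critical order we
show that unbounded variation in every direction is necessary, that it is
sufficient for all radially nonincreasing L\'evy densities, and that it is
not sufficient in general. We also obtain global solutions for singular
kernels that are supercritical by a small power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

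Let $L$ be a L\'evy process in $\R^d$ with generator $\cL$ and exponent
$\psi$, so that $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$. Our model problem is
the Burgers system with L\'evy dissipation,
\begin{equation}\label{burgers}
\partial_tu=\cL u-(u\cdot\nabla)u,\qquad t\ge0 .
\end{equation}
For $d=1$ and $\cL=\Delta^{\alpha/2}$, smooth data stay smooth if
$\alpha\ge1$ and may develop shocks if $\alpha<1$ (cf.\ \cite{ADV,DDL,KNS}).
After reversing time and truncating the nonlinearity, \eqref{burgers} is a
special case of the $\R^k$-valued system
\begin{equation}\label{PDE}
\partial_tu_t+\cL u_t+(G_t(x,u_t)\cdot\nabla)u_t+F_t(x,u_t)=0,
\qquad t\le0,\quad u_0=\varphi,
\end{equation}
where $G,F,\varphi$ are bounded and Lipschitz. Zhang \cite[Theorem 4.2]{Z1}
proved that \eqref{PDE} has a unique maximal Lipschitz solution for every
L\'evy process. He showed that this solution is global if $L$ is a
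nondegenerate Brownian motion, or if $L$ is of pure jump type and
\begin{equation}\label{order}
\Rp(\xi)\asymp|\xi|^\alpha\qquad\text{as }|\xi|\to\infty
\end{equation}
for some $\alpha\in(1,2)$. The case $\alpha=1$ was posed there as an open
problem.

It has since been solved for operators modelled on $\Delta^{1/2}$. Zhang
\cite{Z2,Z3} derived global solutions of critical quasi-linear systems from
Silvestre's H\"older estimate for bounded measurable drifts \cite{Si1,Si2};
see also \cite{CZ}. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} went
below the critical order by the modulus of continuity method of \cite{KNV}
(see also \cite{MX}). For the one-dimensional Burgers equation with kernel
$m(|z|)/|z|$, under regularity and scaling conditions on $m$, they found the
sharp criterion $\int_0^1m(r)\,\dif r=\infty$. These arguments need the
L\'evy measure to be bounded below by an absolutely continuous kernel.
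Condition \eqref{order} gives no such bound: it allows the operator
$-\sum_i|\partial_i|$, and even purely atomic L\'evy measures. For singular
measures there are regularity estimates with H\"older drifts
(cf.\ \cite{CZZ,LZ}), but the drift in \eqref{PDE} is a priori only bounded.

The aim of this paper is to prove global solvability of \eqref{PDE} under the
single assumption
\begin{equation}\label{crit}
\liminf_{|\xi|\to\infty}\frac{\Rp(\xi)}{|\xi|}>0,
\end{equation}
and to examine what happens when it fails. The idea is to use the nonlinear
structure in place of a linear H\"older estimate. If
\[
\dif X_s=G_s(X_s,u_s(X_s))\,\dif s+\dif L_s,
\]
then $u_s(X_s)$ is a bounded martingale, up to a Lipschitz function of time.
Hence among any $M$ dyadic time scales there is one on which $u_s(X_s)$ is
constant up to an error $M^{-1/2}$. On that scale the drift can be frozen,
and the law of $X$ is close in total variation to a translate of the law of
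$L$. Two such translates overlap, however large the drift is. So $u$ takes
nearly the same value at nearby starting points, and a bootstrap turns this
into a Lipschitz bound.

Section \ref{sec2} contains the two facts about $L$ that this argument needs.
The first is an $L^1$ gradient bound for the density of $L$ on a positive
proportion of scales. Such bounds are known on all scales when $\Rp$ is
controlled from both sides (cf.\ \cite{SSW}). We get ours from a lower bound
alone, using entropy in the spirit of \cite{BDKY}. The second is the overlap,
which we deduce from quasi-analyticity.

In Section \ref{sec3} we prove the main result, Theorem \ref{Main}. Besides
\eqref{crit}, it covers two supercritical classes. One consists of kernels
$r^{-2}|\log r|^{-\beta}\,\dif r\,\Sigma(\dif\theta)$ with small $\beta$ and
an arbitrary nondegenerate spectral measure $\Sigma$. The other contains
every radially nonincreasing density of unbounded variation. It extends the
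criterion of \cite{DKSV} to systems in any dimension, with no regularity or
scaling condition.

In Section \ref{sec4} we show that blow-up occurs whenever some projection of
$L$ has bounded variation. Consequently $\alpha\ge1$ is the exact range in
\eqref{order}, and unbounded variation is the exact condition for radially
nonincreasing densities. It is natural to guess that unbounded variation in
every direction is always sufficient. We give a counterexample, which also
shows that the lower limit in \eqref{crit} cannot be replaced by an upper
limit. We do not obtain a necessary and sufficient condition valid for all
L\'evy processes; see Remark \ref{open}.

Throughout, $C$ and $c$ are positive constants that may change from line to
line, $\|\cdot\|_p$ is the $L^p$ norm, and $W^{1,\infty}$ is the space of
bounded Lipschitz functions.

\section{L\'evy semigroups: Gradient and overlap estimates}\label{sec2}

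\subsection{Basic facts about L\'evy processes}

We index $L$ by $\R$, with $L_0=0$, and write $(a,A,\nu)$ for its
characteristic triple (cf.\ \cite{Sa}). Thus
\begin{align*}
\cL\phi(x)&=a\cdot\nabla\phi(x)+\tfrac12\operatorname{tr}(A\nabla^2\phi(x))
+\int\big[\phi(x+z)-\phi(x)-1_{|z|\le1}z\cdot\nabla\phi(x)\big]\nu(\dif z),\\
\Rp(\xi)&=\tfrac12\xi\cdot A\xi+\int(1-\cos(\xi\cdot z))\,\nu(\dif z).
\end{align*}
Put $P_\tau\phi(x):=\E\phi(x+L_\tau)$. The L\'evy--It\^o decomposition gives
\begin{equation}\label{moment}
\E(|L_\tau|\wedge1)\le C\sqrt\tau,\qquad 0\le\tau\le1 .
\end{equation}
If $\nu_0\le\nu$ is a finite measure, then $L$ is, in law, the sum of a
L\'evy process $L'$ and an independent compound Poisson process with L\'evy
measure $\nu_0$.

In the rest of this section we assume, for some $\beta\in[0,1]$, that
\begin{equation}\tag{H$_\beta$}
\liminf_{|\xi|\to\infty}\frac{\Rp(\xi)\log^\beta|\xi|}{|\xi|}>0 .
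\end{equation}
Note that (H$_0$) is \eqref{crit}. Removing the jumps larger than $1$
preserves (H$_\beta$), and makes $\psi$ smooth with polynomially bounded
derivatives. The resulting process has Schwartz densities. Hence $L_\tau$ has
a smooth density $p_\tau$ with integrable derivatives. Define
\[
g(\tau):=\|\nabla p_\tau\|_1,\qquad
\pi_\tau(y):=\int p_\tau(z)\wedge p_\tau(z+y)\,\dif z
=1-\tfrac12\|p_\tau(\cdot+y)-p_\tau\|_1 .
\]
The function $g$ is nonincreasing, and
$\|\nabla P_\tau\phi\|_\infty\le g(\tau)\|\phi\|_\infty$. The overlap
$\pi_\tau$ is even, and
\begin{equation}\label{pi}
\pi_\tau(y)\ge1-\tfrac12|y|g(\tau),\qquad
\pi_{\tau+\tau'}(y+y')\ge\pi_\tau(y)\pi_{\tau'}(y').
\end{equation}
For the second inequality, convolve the two minima. It implies that
$\pi_\tau(y)$ is nondecreasing in $\tau$.

We shall use the following form of Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{Glaeser}
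For every bounded measurable $\phi:\R^d\to\R$,
\[
|\nabla P_\tau\phi(x)|\le2g(\tau/2)\big(\|\phi\|_\infty P_\tau|\phi|(x)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ and $w=P_{\tau/2}P_{\tau/2}\phi$. The second derivative of $w$
in any unit direction $n$ is bounded by $Q:=g(\tau/2)^2\|\phi\|_\infty$. Hence
$0\le w(x)+s\partial_nw(x)+s^2Q/2$ for all $s\in\R$, which gives
$|\nabla w|\le\sqrt{2Qw}$. In general, apply this to $\phi^+$ and $\phi^-$.
\end{proof}

\subsection{A gradient estimate from entropy}

\begin{proposition}\label{entropy}
Let $g_n:=2^{-n}g(2^{-n})$. There is $C_0>0$ such that
\begin{equation}\label{sum}
\sum_{n=1}^Ng_n\le C_0N^{1+\beta}\qquad\text{for all }N\ge1 .
\end{equation}
In particular,
\begin{equation}\label{crude}
g(\tau)\le C\tau^{-1}|\log\tau|^2,\qquad 0<\tau\le1/2 .
\end{equation}
\end{proposition}

\begin{proof}
Removing jumps can only increase $g$, so we may assume that $\nu$ is
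supported in the unit ball. Let $H(\tau):=-\int p_\tau\log p_\tau$. For
$\tau\le1$ the variance of $L_\tau$ is bounded, and
$\|p_\tau\|_\infty\le\int e^{-\tau\Rp}\le C\tau^{-2d}$. Therefore
\begin{equation}\label{Hbound}
-C\log(e/\tau)\le H(\tau)\le C,\qquad 0<\tau\le1 .
\end{equation}

(\emph{Step} 1). Let $w=\sqrt{p_\tau}$, let $\hat w$ be its unitary Fourier
transform, and let $\eps>0$. Relative entropy dominates the squared Hellinger
distance, so
\begin{align*}
H(\tau+\eps)-H(\tau)
&=\int p_\eps(z)\int p_\tau(x-z)\log\frac{p_\tau(x-z)}{p_{\tau+\eps}(x)}
\,\dif x\,\dif z\\
&\ge\E\big\|w(\cdot-L_\eps)-\sqrt{p_{\tau+\eps}}\big\|_2^2 .
\end{align*}
The last expression is at least the variance of the $L^2$-valued random
variable $w(\cdot-L_\eps)$, whose mean is $w*p_\eps$. Hence
\begin{equation}\label{Hinc}
H(\tau+\eps)-H(\tau)\ge\|w\|_2^2-\|w*p_\eps\|_2^2
=\int\big(1-e^{-2\eps\Rp(\xi)}\big)|\hat w(\xi)|^2\,\dif\xi .
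\end{equation}
In particular, $H$ is nondecreasing.

Put $\lambda(r):=\log^\beta(e+1/r)$. Given $y\ne0$, take
$\eps=|y|\lambda(|y|)$. Both $\lambda(1/r)$ and $r/\lambda(1/r)$ are
nondecreasing in $r$. Thus (H$_\beta$) gives
$\eps\Rp(\xi)\ge c\min(1,|y||\xi|)$ for $|\xi|\ge R_0$, with $c$ and $R_0$
independent of $y$. By the Cauchy--Schwarz inequality and \eqref{Hinc},
\begin{align*}
\|p_\tau(\cdot+y)-p_\tau\|_1^2&\le4\|w(\cdot+y)-w\|_2^2
\le16\int\min(1,|y|^2|\xi|^2)|\hat w(\xi)|^2\,\dif\xi\\
&\le C\big(H(\tau+\eps)-H(\tau)+|y|^2\big).
\end{align*}

(\emph{Step} 2). Fix $\sigma\le1/8$ and put $q:=p_{2\sigma}$ and
$\eta:=1+H(3\sigma)-H(\sigma)$. The left side of the last inequality is
nonincreasing in $\tau$. If $\eps\le\sigma$, then
\[
\int_\sigma^{2\sigma}[H(\tau+\eps)-H(\tau)]\,\dif\tau
\le\eps[H(3\sigma)-H(\sigma)].
\]
Averaging over $\tau\in[\sigma,2\sigma]$, we obtain
\[
\|q(\cdot+y)-q\|_1^2\le C\eta|y|\lambda(|y|)/\sigma .
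\]
This is trivially true for $\eps>\sigma$ as well. Let
$\ell:=\sigma/(\eta\lambda(\sigma))$. By \eqref{Hbound} we have
$\ell\ge c\sigma^2$, so $\lambda(|y|)\le C\lambda(\sigma)(\ell/|y|)^{1/4}$
for $|y|\le\ell$. It follows that
\begin{equation}\label{holder}
\|q(\cdot+y)-q\|_1\le C\min\big(1,(|y|/\ell)^{3/8}\big),\qquad y\in\R^d .
\end{equation}

(\emph{Step} 3). Choose Schwartz functions $\zeta_j=2^{jd}\zeta(2^j\cdot)$,
with the spectrum of $\zeta$ in an annulus, such that the operators of
convolution with $\zeta_j*\zeta_j*\zeta_j$, $j\in\mathbb Z$, form a
Littlewood--Paley decomposition. Since $\zeta$ and $\nabla\zeta$ have mean
zero, \eqref{holder} gives
\[
\|\zeta_j*q\|_1+2^{-j}\|\nabla\zeta_j*q\|_1\le C\min\big(1,(2^j\ell)^{-3/8}\big).
\]
As $p_{6\sigma}=q*q*q$, we get
\[
g(6\sigma)\le C\sum_{j\in\mathbb Z}2^j\min\big(1,(2^j\ell)^{-9/8}\big)\le C/\ell .
\]
With $\sigma=2^{-n-3}$ this yields
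$g_n\le Cn^\beta(1+H(2^{-n-1})-H(2^{-n-3}))$. The differences of $H$
telescope, and \eqref{sum} follows from \eqref{Hbound}. Finally,
$g_n\le C_0n^2$ and the monotonicity of $g$ give \eqref{crude}.
\end{proof}

\begin{definition}
An integer $m\ge1$ is \emph{good} if, with $h=2^{-m}$ and $C_*:=256C_0$,
\begin{equation}\label{good}
\tau g(\tau)\le C_*m^\beta\log^{1+\beta}(eh/\tau)\qquad\text{for all }0<\tau\le h .
\end{equation}
\end{definition}

\begin{lemma}\label{many}
For every integer $M\ge1$, at least $M/2$ of the integers in $(M,2M]$ are good.
\end{lemma}

\begin{proof}
Say that $n\ge m$ \emph{spoils} $m\in(M,2M]$ if
$g_n>32C_0M^\beta(1+n-m)^{1+\beta}$. If $n>4M$, then $1+n-m\ge n/2$ and
$g_n\le C_0n^{1+\beta}$, so $n$ spoils nothing. Each $n\le4M$ spoils at most
$g_n/(32C_0M^\beta)$ integers. By \eqref{sum}, at most $M/2$ integers are
spoiled. Suppose that $m$ is not spoiled, and let $\tau\in[2^{-n},2^{-n+1}]$
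with $n>m$. Then $\tau g(\tau)\le2g_n$ and $1+n-m\le2\log(eh/\tau)$, so
\eqref{good} holds.
\end{proof}

\subsection{Overlap: The critical case}

We use the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho} in the following
form. Suppose that $w\in C^\infty(\R)$ satisfies
$\|w^{(n)}\|_\infty\le D_n^n$ for $n\ge1$, where $D_n$ is increasing and
$\sum1/D_n=\infty$. If $w$ vanishes to infinite order at one point, then
$w\equiv0$.

\begin{proposition}\label{overlap0}
Assume \textup{(H$_0$)}. For every $\Gamma>0$ there is $c>0$ such that
$\pi_{h/2}(y)\ge c$ whenever $m$ is good, $h=2^{-m}$ and $|y|\le\Gamma h$.
\end{proposition}

\begin{proof}
Suppose that $\pi_{h_j/2}(y_j)\to0$, where $h_j=2^{-m_j}$, $m_j$ is good and
$|y_j|\le\Gamma h_j$. Let $\phi_j$ be the indicator of the set
$\{p_{h_j/2}(\cdot-y_j)>p_{h_j/2}\}$, and put
\[
w_j(s):=P_{h_j/2}\phi_j(sy_j),\qquad s\in\R .
\]
Then $0\le w_j\le1$ and $w_j(0)+1-w_j(1)=\pi_{h_j/2}(y_j)$. Thus
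$w_j(0)\to0$ and $w_j(1)\to1$.

Fix $n\ge1$, and put $\tau:=h_j/(2n)$ and $Q:=y_j\cdot\nabla P_\tau$. Then
$w_j^{(n)}(s)=Q^n\phi_j(sy_j)$. By \eqref{good}, the norm of $Q$ on
$L^\infty$ is at most $D_n:=2\Gamma C_*n\log(2en)$. Hence
$\|w_j^{(n)}\|_\infty\le D_n^n$. By Lemma \ref{Glaeser} and \eqref{good}, we
also have
\[
|Q\chi|\le C_n\big(\|\chi\|_\infty P_\tau|\chi|\big)^{1/2}
\]
for bounded $\chi$, with $C_n$ independent of $j$. Induction on $i$ and
Jensen's inequality give $|Q^i\phi_j|\le C_n'(P_{i\tau}\phi_j)^{2^{-i}}$ for
$i\le n$. In particular,
\[
|w_j^{(n)}(0)|\le C_n'\,w_j(0)^{2^{-n}}\to0\qquad\text{as }j\to\infty .
\]
A subsequence of $(w_j)$ converges locally uniformly, with all derivatives, to
a function $w$. This function satisfies $\|w^{(n)}\|_\infty\le D_n^n$,
vanishes to infinite order at $0$, and has $w(1)=1$. Since
$\sum1/D_n=\infty$, this contradicts the Denjoy--Carleman theorem.
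\end{proof}

\subsection{Overlap: A supercritical case}

Let $\Sigma$ be a finite measure on the unit sphere that is not concentrated
on a proper linear subspace. For $\beta\in(0,1]$, consider the condition
\begin{equation}\tag{S$_\beta$}
\nu(E)\ge\int_{\mathbb S^{d-1}}\int_0^{1/2}1_E(r\theta)
\frac{\dif r}{r^2|\log r|^\beta}\,\Sigma(\dif\theta)
\qquad\text{for all Borel sets }E .
\end{equation}
It implies (H$_\beta$): keep only $r\in[1/(2|\xi|),1/|\xi|]$ in the formula
for $\Rp$, and use $\int(\xi\cdot\theta)^2\Sigma(\dif\theta)\ge c|\xi|^2$.

\begin{proposition}\label{overlap1}
Assume \textup{(S$_\beta$)}. For every $\Gamma>0$ there is $c>0$ such that
$\pi_{h/2}(y)\ge cm^{-d(d+1)\beta}$ whenever $m$ is good and large,
$h=2^{-m}$ and $|y|\le\Gamma h$.
\end{proposition}

\begin{proof}
By the differentiation theorem for measures, $\Sigma$-almost every $\theta$
satisfies $\inf_{0<\rho\le1}\rho^{1-d}\Sigma(B(\theta,\rho))>0$. Choose a
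basis $\theta_1,\dots,\theta_d$ of such points. Then $y=\sum s_i\theta_i$ with
$|s_i|\le\Gamma'h$, for some $\Gamma'\ge1$ independent of $m$ and $y$. Put
$\tau:=h/(4d)$ and $\delta:=m^{-\beta}$. By \eqref{pi}, it suffices to prove
\begin{equation}\label{onedir}
\pi_{2\tau}(s\theta_i)\ge c\delta^{d+1},\qquad0\le s\le\Gamma'h .
\end{equation}

By \eqref{pi} and \eqref{good}, there is $c_0\in(0,1)$ such that
$\pi_\tau(z)\ge1/2$ for $|z|\le c_0\delta h$. So we may assume
$s>c_0\delta h$. The ball $U:=B(s\theta_i,c_0\delta h)$ contains every
$r\theta$ with $s\le r\le s+c_0\delta h/2$ and
$|\theta-\theta_i|<c_0\delta/(2\Gamma')$. For these $r$ we have
$r^{-2}|\log r|^{-\beta}\ge c\delta h^{-2}$. Hence
$\nu(U)\ge c\delta^{d+1}/h$, and we can find a probability measure $\mu$ on
$U$ with $(\lambda/\tau)\mu\le\nu$, where $\lambda=c\delta^{d+1}\le1$.

Split off the compound Poisson process with L\'evy measure
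$(\lambda/\tau)\mu$, and let $q$ be the law of the remainder at time $\tau$.
The events of no jump and of exactly one jump before time $\tau$ give
\[
p_{2\tau}\ge\lambda e^{-1}\,q*p_\tau,\qquad
p_{2\tau}\ge\lambda e^{-1}\,q*\mu*p_\tau .
\]
Therefore
\[
p_{2\tau}(\cdot-s\theta_i)\wedge p_{2\tau}\ge\lambda e^{-1}\,q*
\int p_\tau(\cdot-s\theta_i)\wedge p_\tau(\cdot-z)\,\mu(\dif z).
\]
The right side has mass at least $\lambda/(2e)$, which proves \eqref{onedir}.
\end{proof}

\section{Semi-linear partial integro-differential systems: Global weak
solutions}\label{sec3}

We now let $L$ be an arbitrary L\'evy process. By \emph{data} we mean
$\varphi\in W^{1,\infty}(\R^d;\R^k)$ and bounded measurable functions
\[
G:(-\infty,0]\times\R^d\times\R^k\to\R^d,\qquad
F:(-\infty,0]\times\R^d\times\R^k\to\R^k
\]
that are Lipschitz in $(x,u)$, uniformly in $t$.

\begin{definition}
A \emph{weak solution} of \eqref{PDE} on $(T,0]$ is a measurable function $u$
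such that $t\mapsto u_t$ is locally bounded in $W^{1,\infty}(\R^d;\R^k)$ and,
for all $\chi\in C_c^\infty(\R^d;\R^k)$ and $t\in(T,0]$,
\[
\langle u_t,\chi\rangle=\langle\varphi,\chi\rangle+\int_t^0\Big[
\langle u_s,\cL^*\chi\rangle+
\langle(G_s(\cdot,u_s)\cdot\nabla)u_s+F_s(\cdot,u_s),\chi\rangle\Big]\dif s .
\]
It is \emph{maximal} if either $T=-\infty$, or
$\|\nabla u_t\|_\infty\to\infty$ as $t\downarrow T$. We call $L$
\emph{regularizing} if $T=-\infty$ for the maximal solution, for every $k$ and
all data.
\end{definition}

We take the local theory from \cite[Theorem 4.2(i) and Section 4.1]{Z1}. For
every L\'evy process and all data there is a maximal weak solution, weak
solutions are unique on every time interval, and
\begin{equation}\label{sup}
\|u_t\|_\infty\le\|\varphi\|_\infty+|t|\,\|F\|_\infty .
\end{equation}
Our main result is the following.

\begin{theorem}\label{Main}
The process $L$ is regularizing in each of the following cases.
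\begin{enumerate}
\item[(i)] \textup{(Critical order)}
$\liminf_{|\xi|\to\infty}\Rp(\xi)/|\xi|>0$.
\item[(ii)] \textup{(Singular supercritical kernels)} Condition
\textup{(S$_\beta$)} holds for some $0<\beta<1/(2d^2+2d+4)$.
\item[(iii)] \textup{(Mixtures of uniform laws)} There are a measure $\mu$ on
$(0,1]$ and a measurable map $\rho\mapsto z_\rho\in\R^d$ such that
\[
\int\rho\,\mu(\dif\rho)=\infty\qquad\text{and}\qquad
\nu\ge\int U_\rho\,\mu(\dif\rho),
\]
where $U_\rho$ is the uniform distribution on the ball $B(z_\rho,\rho)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{sup}, only the values of $G$ for $u$ in a bounded set matter on a
finite time interval. So in each case the Burgers system \eqref{burgers} has a
unique global Lipschitz solution for every initial value in $W^{1,\infty}$.
\end{remark}

In the rest of this section, $u$ is a maximal solution and we suppose that
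$T>-\infty$. We fix $K\ge1$ that bounds $|G|$, $|F|$, their Lipschitz
constants, and $|u|$ on $(T,0]$, and we write
\[
b_s(x):=G_s(x,u_s(x)),\qquad f_s(x):=F_s(x,u_s(x)).
\]
It suffices to bound $\|\nabla u_t\|_\infty$ on $(T,0]$. Constants may depend
on $L$, $k$, $K$, $T$ and $\sup_{t\in[T/2,0]}\|\nabla u_t\|_\infty$.

\subsection{The linear equation and its martingale}

The first assertion below is a form of the Feynman--Kac formula of
\cite[Section 4.1]{Z1}.

\begin{lemma}\label{FK}
Let $v$ be a weak solution of
$\partial_sv+\cL v+(\tilde b\cdot\nabla)v+\tilde f=0$ on $[t,0]$, where $v$
and $\tilde b$ are bounded in $W^{1,\infty}$ and $\tilde f$ is bounded and
measurable. Let
$X_s=x+\int_t^s\tilde b_r(X_r)\,\dif r+L_s-L_t$. Then
\[
v_s(X_s)+\int_t^s\tilde f_r(X_r)\,\dif r,\qquad s\in[t,0],
\]
is a martingale, provided that $\tilde f_r$ is continuous for each $r$, or
that $X_r$ has a density for each $r>t$.
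\end{lemma}

\begin{proof}
Let $v^\eps$ and $\tilde f^\eps$ be mollifications in $x$ at scale $\eps$.
Then $v^\eps$ is Lipschitz in time and smooth in space. It solves the same
equation with source $\tilde f^\eps+r^\eps$, where the commutator satisfies
$\|r^\eps_s\|_\infty\le\eps\|\nabla\tilde b_s\|_\infty\|\nabla v_s\|_\infty$.
Apply It\^o's formula to $v_s^\eps(X_s)$, and let $\eps\to0$ using bounded
convergence.
\end{proof}

For $t\in(T,0)$ and $x\in\R^d$, we now set
\begin{equation}\label{XYN}
X_s=x+\int_t^sb_r(X_r)\,\dif r+L_s-L_t,\quad Y_s:=u_s(X_s),\quad
\cN_s:=Y_s+\int_t^sf_r(X_r)\,\dif r .
\end{equation}
The process $X$ is Markov, and $\cN$ is a bounded martingale by Lemma
\ref{FK}. For $0<h\le|t|$, put
\[
V(t,x,h):=\E|\cN_{t+h}-\cN_t|^2,\qquad
z_s:=x+\int_t^sG_r(x,u_t(x))\,\dif r .
\]
A prime will denote the same objects for a second starting point and the same
noise.

\subsection{Freezing the drift}

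Freezing coefficients just before the final time goes back to \cite{FP}; see
\cite{DF} for stable-like noise. Here we do it on all dyadic scales, and the
martingale supplies the time regularity that the drift lacks a priori.

\begin{lemma}\label{freeze}
Assume \textup{(H$_\beta$)}. Let $m$ be good, $h=2^{-m}$, $T<t\le-h$ and
$x\in\R^d$. There is a measurable function $\cE\ge0$ on $I:=[t+h/2,t+h]$ such
that
\begin{equation}\label{avg}
\frac2h\int_I\cE(s)\,\dif s\le Cm^\beta\big(\sqrt h+\sqrt{V(t,x,h)}\big)
\end{equation}
and, for every $s\in I$ and every bounded continuous $\phi$, scalar or vector
valued,
\[
|\E\phi(X_s)-P_{s-t}\phi(z_s)|\le\cE(s)\|\phi\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix $s\in I$. For $j\ge0$, put $\tau_j:=2^{-j}(s-t)$, $r_j:=s-\tau_j$ and
\[
Z_j:=X_{r_j}+\int_{r_j}^sG_r(X_{r_j},Y_{r_j})\,\dif r,\qquad
\Theta_j:=\E\phi(Z_j+L_s-L_{r_j}).
\]
Then $\Theta_0=P_{s-t}\phi(z_s)$. Since
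$|Z_j+L_s-L_{r_j}-X_s|\le2K\tau_j$, we also have $\Theta_j\to\E\phi(X_s)$.
By independence of increments,
\[
\Theta_{j+1}-\Theta_j=\E\big[P_{\tau_{j+1}}\phi(Z_{j+1})
-P_{\tau_{j+1}}\phi(Z_j+L_{r_{j+1}}-L_{r_j})\big].
\]
The difference of the two arguments is
\begin{equation}\label{diff}
\int_{r_j}^s\big[G_r(X_{r\wedge r_{j+1}},Y_{r\wedge r_{j+1}})
-G_r(X_{r_j},Y_{r_j})\big]\dif r .
\end{equation}

Let $v(r):=\E|\cN_r-\cN_t|^2$ for $r\ge t$, and $v(r):=0$ for $r<t$. This
function is nondecreasing. For $r\in[r_j,s]$, \eqref{moment} and the
orthogonality of martingale increments give
\[
\E(|X_r-X_{r_j}|\wedge1)+\E|Y_r-Y_{r_j}|\le C\Delta_j(s),
\]
where
\[
\Delta_j(s):=\sqrt{2^{-j}h}+\sqrt{v(s)-v(s-2^{-j}h)} .
\]
Since $G$ is bounded and Lipschitz, the expected norm of \eqref{diff} is at
most $C\tau_j\Delta_j(s)$. By \eqref{good},
$\tau_jg(\tau_{j+1})\le Cm^\beta(j+1)^2$. So we may take
\[
\cE(s):=Cm^\beta\sum_{j\ge0}(j+1)^2\Delta_j(s).
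\]
Finally, $\int_I[v(s)-v(s-\delta)]\,\dif s\le\delta\,v(t+h)$ for $\delta>0$.
By Jensen's inequality, the average of $\Delta_j$ over $I$ is at most
$C2^{-j/2}(\sqrt h+\sqrt{V(t,x,h)})$. This proves \eqref{avg}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(i) and (ii)}

By Propositions \ref{overlap0} and \ref{overlap1}, in both cases there are
$\beta,\gamma\ge0$ with
\begin{equation}\label{range}
2\beta+\gamma<1/2
\end{equation}
such that (H$_\beta$) holds and, for all large good $m$,
\begin{equation}\label{over}
\pi_{h/2}(y)\ge cm^{-\gamma},\qquad h=2^{-m},\quad|y|\le(1+4K)h .
\end{equation}
Indeed, $\beta=\gamma=0$ in case (i), and $\gamma=d(d+1)\beta$ in case (ii).
Define
\[
\omega(r):=\sup\{|u_t(x)-u_t(x')|:\ t\in(T,0],\ |x-x'|\le r\}.
\]
Times $t\ge T/2$ contribute at most $Cr$ to this supremum. So in Steps 1 and 2
we may assume that $t\le T/2$, and we take $M$ so large that $t+2^{-M}\le0$.

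\medskip
(\emph{Step} 1). We prove that
\begin{equation}\label{mod}
\omega(r)\le C|\log r|^{-\sigma},\qquad0<r\le1/2,
\end{equation}
with $\sigma=1/2-\beta-\gamma$. The key is the following claim.

\smallskip\noindent
\textbf{Claim.} \emph{Let $m$ be good and large, $h=2^{-m}$, $T<t\le-h$ and
$|x-x'|\le(1+2K)h$. Then}
\[
|u_t(x)-u_t(x')|\le Cm^{\beta+\gamma}
\Big(\sqrt h+\sqrt{V(t,x,h)}+\sqrt{V(t,x',h)}\Big).
\]

To see this, choose $s\in I$ at which $\cE(s)+\cE'(s)$ does not exceed its
average over $I$. Let $\phi:=|u_s-u_t(x)|$ and $\phi':=|u_s-u_t(x')|$. Then
$\phi+\phi'\ge|u_t(x)-u_t(x')|$ everywhere, and $|z_s-z_s'|\le(1+4K)h$. By
\eqref{over},
\[
cm^{-\gamma}|u_t(x)-u_t(x')|\le P_{s-t}\phi(z_s)+P_{s-t}\phi'(z_s').
\]
By Lemma \ref{freeze},
\[
P_{s-t}\phi(z_s)\le\E|Y_s-Y_t|+2K\cE(s)\le\sqrt{V(t,x,h)}+Kh+2K\cE(s),
\]
and likewise for $\phi'$. The claim follows from \eqref{avg}.

Now let $|x-x'|\le2^{-2M}$. The intervals $[t+2^{-m},t+2^{-m+1}]$, for
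$M<m\le2M$, have disjoint interiors, and $\cN$ and $\cN'$ are bounded
martingales. By Lemma \ref{many}, there is therefore a good $m\in(M,2M]$ such
that, with $h=2^{-m}$,
\[
\E|\cN_{t+2h}-\cN_{t+h}|^2+\E|\cN'_{t+2h}-\cN'_{t+h}|^2\le C/M .
\]
By the Markov property, the left side equals
$\E V(t+h,X_{t+h},h)+\E V(t+h,X'_{t+h},h)$. Since the noise is the same,
$|X_{t+h}-X'_{t+h}|\le(1+2K)h$. Applying the claim at time $t+h$, we get
\[
|u_t(x)-u_t(x')|\le\E|Y_{t+h}-Y'_{t+h}|+2Kh\le CM^{\beta+\gamma-1/2}.
\]
This proves \eqref{mod}.

\medskip
(\emph{Step} 2). We show that if \eqref{mod} holds with some $\sigma>0$, then
it holds with $2\sigma-\beta$ in place of $\sigma$.

Let $|x-x'|\le2^{-4M}$. Choose a good $m\in(M,2M]$, and put $h=2^{-m}$ and
$R=h^{1/4}$. Then $|x-x'|\le h^2$ and $\omega(R)\le CM^{-\sigma}$. By
\eqref{moment}, for $s\in[t,t+h]$,
\begin{equation}\label{tail}
\mathbb P(|X_s-x|>R)+\mathbb P(|X_s'-x|>R)\le Ch^{1/4}.
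\end{equation}
Since $V(t,x,h)$ is the variance of $\cN_{t+h}$, it follows that
\[
V(t,x,h)\le\E|\cN_{t+h}-u_{t+h}(x)|^2\le C\big(\omega(R)^2+h^{1/4}\big)
\le CM^{-2\sigma},
\]
and similarly for $x'$. By \eqref{avg}, there is $s\in I$ with
$\cE(s)+\cE'(s)\le CM^{\beta-\sigma}$. Moreover,
\[
g(s-t)|z_s-z_s'|\le CM^\beta h^{-1}\big[h^2+Kh(h^2+\omega(h^2))\big]
\le CM^{\beta-\sigma}.
\]

Let $\phi$ be the nearest point projection of $u_s-u_s(x)$ onto the closed
ball of radius $\omega(R)$ about the origin. Then $\phi$ is continuous,
$\|\phi\|_\infty\le\omega(R)$, and $\phi(y)=u_s(y)-u_s(x)$ for $|y-x|\le R$.
By the martingale property, \eqref{tail} and Lemma \ref{freeze},
\begin{align*}
|u_t(x)-u_t(x')|&\le|\E\phi(X_s)-\E\phi(X_s')|+Ch^{1/4}\\
&\le\omega(R)\big[\cE(s)+\cE'(s)+g(s-t)|z_s-z_s'|\big]+Ch^{1/4}
\le CM^{\beta-2\sigma},
\end{align*}
as required. This step doubles $\sigma-\beta$, which is positive after Step 1
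by \eqref{range}. After finitely many repetitions, \eqref{mod} holds with
$\sigma=8$.

\medskip
(\emph{Step} 3). We prove the Lipschitz bound. Let $0<h\le\min(1/16,|T|/2)$,
to be chosen below. Fix $t_0\in(T,-h)$ and put
\[
\Lambda:=\sup_{s\in[t_0,0]}\|\nabla u_s\|_\infty<\infty .
\]
For $t\in[t_0,-h]$ and $x_0\in\R^d$, define
\[
\Phi_s:=\big((b_s-b_s(x_0))\cdot\nabla\big)u_s+f_s-f_s(x_0),\qquad
y_\tau:=\int_t^{t+\tau}b_s(x_0)\,\dif s .
\]
Lemma \ref{FK}, with drift $b_s(x_0)$ and source $\Phi_s+f_s(x_0)$, gives
\begin{equation}\label{Duhamel}
u_t(x)=P_hu_{t+h}(x+y_h)+\int_0^h\big[P_\tau\Phi_{t+\tau}(x+y_\tau)
+f_{t+\tau}(x_0)\big]\dif\tau .
\end{equation}
We have
$|\Phi_s(y)|\le C(1+\Lambda)\min\{1,|y-x_0|+\omega(|y-x_0|)\}$ for almost
every $y$. Suppose that $\tau\le\delta\le h$ and $|x-x_0|\le\delta$. Splitting
at $|y-x_0|=\delta^{1/4}$ and using \eqref{moment} and Step 2, we obtain
\begin{equation}\label{small}
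P_\tau|\Phi_{t+\tau}|(x+y_\tau)\le C(1+\Lambda)|\log\delta|^{-8}.
\end{equation}
Take $\delta=\tau$, and apply Lemma \ref{Glaeser} to each component. With
\eqref{crude}, this gives
\begin{equation}\label{dini}
|\nabla P_\tau\Phi_{t+\tau}(x+y_\tau)|\le\frac{C(1+\Lambda)}{\tau|\log\tau|^2},
\qquad|x-x_0|\le\tau\le h .
\end{equation}

Let $|x-x_0|=\delta\in(0,h]$, and subtract \eqref{Duhamel} at $x_0$ from
\eqref{Duhamel} at $x$. Use \eqref{small} for $\tau\le\delta$, and use
\eqref{dini} along the segment $[x_0,x]$ for $\tau>\delta$. We find
\[
\frac{|u_t(x)-u_t(x_0)|}{|x-x_0|}\le Kg(h)+\frac{C(1+\Lambda)}{|\log h|},
\]
with $C$ independent of $h$, $t_0$, $t$ and $x_0$. Choose $h$ so that
$C/|\log h|\le1/2$. Then
\[
\Lambda\le\max\Big\{\sup_{s\in[T/2,0]}\|\nabla u_s\|_\infty,\ 2Kg(h)+1\Big\}.
\]
The right side does not depend on $t_0$. This contradicts the maximality of
$u$, so $T=-\infty$. \qed

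\subsection{Proof of Theorem \ref{Main}(iii)}

Following \cite{KNV,DKSV}, we find a modulus of continuity that the solution
preserves. We build it directly from $\mu$, and this is why no scaling
condition is needed.

\medskip
(\emph{Step} 1). The measure $\mu$ is infinite. It is finite on
$(\delta,1]$ for each $\delta>0$, because $U_\rho(|z|>\delta/2)\ge1/2$ for
$\rho>\delta$. Put $N:=8d$ and $\kappa:=1/(8NK)$. Choose $r_0>0$ with
$\kappa\mu((Nr_0,1])\ge1+\|\nabla\varphi\|_\infty$. For $\delta\in(0,Nr_0)$,
let $\mu_\delta$ be the restriction of $\mu$ to $(\delta,1]$, let $\lambda$ be
its mass, and define
\[
\Omega(r):=\kappa\int\min(r,\rho/N)\,\mu_\delta(\dif\rho).
\]
Since $\int\rho\,\mu(\dif\rho)=\infty$, we can fix $\delta$ so that
$\Omega(r_0)\ge2K$. The function $\Omega$ is concave and nondecreasing. Its
right derivative is $\Omega'(r)=\kappa\mu_\delta((Nr,1])$, and
\begin{equation}\label{slope}
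1+\|\nabla\varphi\|_\infty\le\Omega'(r)\le\kappa\lambda,\qquad0\le r\le r_0 .
\end{equation}
In particular, $|\varphi(x)-\varphi(x')|\le\Omega(|x-x'|)$ for all $x,x'$. Put
\[
W(t):=\sup_{s\in[t,0]}\ \sup_{x,x'}
\big[|u_s(x)-u_s(x')|-\Omega(|x-x'|)\big]\ge0 .
\]
We shall show that $W\equiv0$. This gives
$\|\nabla u_t\|_\infty\le\kappa\lambda$ and completes the proof.

\medskip
(\emph{Step} 2). Let $S_\rho u_s(x)$ be the mean of $u_s$ over
$B(x+z_\rho,\rho)$. We claim that for $0<r=|x-x'|\le r_0$,
\begin{equation}\label{gain}
\int|S_\rho u_s(x)-S_\rho u_s(x')|\,\mu_\delta(\dif\rho)
\le\lambda(\Omega(r)+W(s))-4K\Omega(r)\Omega'(r).
\end{equation}
The integrand never exceeds $\Omega(r)+W(s)$. Let
$n:=\mu_\delta((Nr,1])=\Omega'(r)/\kappa$ and
$\rho_*:=\inf\{\rho>0:\mu_\delta((\rho,1])\le n/N\}$. Then $\rho_*\ge Nr$ and
\[
\mu_\delta((\rho_*,1])\le n/N\le\mu_\delta([\rho_*,1]).
\]
Let $\rho\ge\rho_*$. For $\rho'\le\rho_*$ we have
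$r\rho'/\rho\le\min(r,\rho'/N)$. Also $\kappa rn\le\Omega(r)$ by concavity.
Hence
\[
\frac r\rho\,\Omega(3\rho)\le\frac\kappa N\int_{\rho'\le\rho_*}
\frac{r\rho'}\rho\,\mu_\delta(\dif\rho')+\frac{3\kappa rn}N
\le\frac4N\,\Omega(r).
\]
The balls $B(x+z_\rho,\rho)$ and $B(x'+z_\rho,\rho)$ have a union of diameter
at most $3\rho$. The part of either one lying outside the other is at most a
fraction $dr/\rho\le1/8$ of its volume. Therefore
\[
|S_\rho u_s(x)-S_\rho u_s(x')|\le\frac{dr}\rho\big(\Omega(3\rho)+W(s)\big)
\le\tfrac12\Omega(r)+W(s).
\]
Thus we gain $\Omega(r)/2$ on a set of $\mu_\delta$-measure at least
$n/N=8K\Omega'(r)$. This proves \eqref{gain}.

\medskip
(\emph{Step} 3). Split off from $L$ the compound Poisson process with L\'evy
measure $\int U_\rho\,\mu_\delta(\dif\rho)$, and call the remainder $L'$.
Then $u$ solves the linear equation with the generator of $L'$, drift $b$ and
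continuous source
\[
\tilde f_s:=f_s+\int S_\rho u_s\,\mu_\delta(\dif\rho)-\lambda u_s .
\]
Let $0<|x-x'|<r_0$. Define $X$ and $X'$ as in \eqref{XYN}, with $L'$ in place
of $L$. Since $b$ is Lipschitz on $[t,0]$, the distance $r_s:=|X_s-X_s'|$ is
positive and Lipschitz in $s$. Let $\zeta$ be the first time at which
$r_s=r_0$, or $\zeta=0$ if there is no such time. For a unit vector
$\mathbf e\in\R^k$, put
\[
\Xi_s:=\mathbf e\cdot(u_s(X_s)-u_s(X_s'))-\Omega(r_s).
\]
Then $\Xi_\zeta\le0$. By Lemma \ref{FK} and optional stopping,
\[
\Xi_t\le\E\int_t^\zeta e^{-\lambda(s-t)}J_s\,\dif s,\qquad
J_s:=\lambda\Xi_s+\mathbf e\cdot(\tilde f_s(X_s)-\tilde f_s(X_s'))
+\frac{\dif}{\dif s}\Omega(r_s).
\]
Both $|\dot r_s|$ and $|f_s(X_s)-f_s(X_s')|$ are at most
$K(r_s+\Omega(r_s)+W(s))$. By \eqref{slope}, $r_s\le\Omega(r_s)$ and
$\Omega'(r_s)\ge1$ for $s\le\zeta$. Using \eqref{gain}, and evaluating
$\Omega$ and $\Omega'$ at $r_s$, we get for almost every $s\le\zeta$
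\[
J_s\le\lambda W(s)-4K\Omega\Omega'+2K(2\Omega+W(s))\Omega'
\le(\lambda+2K\kappa\lambda)W(s).
\]
Pairs with $x=x'$ or $|x-x'|\ge r_0$ contribute nothing to $W$. Hence
$W(t)\le C\int_t^0W(s)\,\dif s$, and Gronwall's inequality gives $W\equiv0$.
\qed

\section{Blow-up of weak solutions: Sharpness of the assumptions}\label{sec4}

Blow-up for the one-dimensional Burgers equation is known for
$\Delta^{\alpha/2}$ with $\alpha<1$ \cite{ADV,DDL,KNS}, and for regular
symmetric kernels of bounded variation \cite{DKSV}. The first part of the next
theorem removes all regularity and symmetry assumptions.

\begin{theorem}\label{Blow}
\textup{(i) (Bounded variation)} Suppose that $\theta\cdot L$ has bounded
variation for some unit vector $\theta$, that is,
\[
\theta\cdot A\theta=0\qquad\text{and}\qquad
\int(|\theta\cdot z|\wedge1)\,\nu(\dif z)<\infty .
\]
Then $L$ is not regularizing.

\textup{(ii) (A lacunary example)} Let $d=1$, $a=A=0$, $\eps_n:=2^{-5^n}$ and
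\[
\nu:=\sum_{n\ge1}\eps_n^{-3/2}(\delta_{\eps_n}+\delta_{-\eps_n}).
\]
Then $L$ has unbounded variation and
$\limsup_{|\xi|\to\infty}\Rp(\xi)/|\xi|=\infty$, but $L$ is not regularizing.

In both cases blow-up occurs for a scalar Burgers equation.
\end{theorem}

\begin{proof}
We take $k=1$ and $F=0$.

(i) If $v$ solves the one-dimensional equation for $\theta\cdot L$ with data
$G$ and $\varphi$, then $v_t(\theta\cdot x)$ solves \eqref{PDE} with data
$G\theta$ and $\varphi(\theta\cdot x)$. By uniqueness we may therefore assume
$d=1$. Then $\cL=a_0\partial_x+\mathcal J$ for some $a_0\in\R$, where
\[
\mathcal Jv(x):=\int[v(x+z)-v(x)]\,\nu(\dif z),\qquad
c_\nu:=\int(|z|\wedge2)\,\nu(\dif z)<\infty .
\]
Put $R:=1+48c_\nu$. Choose a bounded Lipschitz $G$ with $G(u)=u-a_0$ on
$[-R,R]$. For $\delta\in(0,1/2)$, let $\varphi$ be smooth and nondecreasing,
with $\varphi(x)=\pm R$ for $\pm x\ge\delta$. Suppose that $T=-\infty$.

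By Lemma \ref{FK}, $u_t(x)=\E\varphi(X_0)$, with $X$ as in \eqref{XYN}. The
flow of $X$ preserves order, so $u_t$ is nondecreasing, and $|u_t|\le R$.
Since $|X_0-x|\le\|G\|_\infty|t|+|L_0-L_t|$, there is $\tau_0>0$, independent
of $\delta$, such that
\[
\pm u_t(\pm1)\ge R/2,\qquad-\tau_0\le t\le0 .
\]
The function $\mathcal Ju$ is bounded on compact time intervals. Hence $u$ is
locally Lipschitz in $(t,x)$, and
$\partial_tu+\mathcal Ju+u\partial_xu=0$ almost everywhere. By monotonicity,
\[
\int_{-1}^1|u_t(x+z)-u_t(x)|\,\dif x\le2R(|z|\wedge2).
\]
Thus $Q(t):=\int_{-1}^1(R^2-u_t^2)\,\dif x$ satisfies, for almost every
$t\in[-\tau_0,0]$,
\[
Q'(t)=\tfrac23\big[u_t(1)^3-u_t(-1)^3\big]+2\int_{-1}^1u_t\,\mathcal Ju_t\,\dif x
\ge\frac{R^3}6-4R^2c_\nu\ge\frac{R^3}{12}.
\]
It follows that $0\le Q(-\tau_0)\le2\delta R^2-\tau_0R^3/12$, which is false
for small $\delta$.

(ii) We have $\int z^2\nu(\dif z)<\infty$, $\int|z|\,\nu(\dif z)=\infty$ and
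$\Rp(\pi/\eps_n)\ge4\eps_n^{-3/2}$. It remains to produce blow-up. Choose a
bounded Lipschitz $G$ with $G(u)=u$ on $[-1,1]$, and let
$\varphi_n(x):=\eps_n\sin(2\pi x/\eps_n)$. Each $\varphi_n$ vanishes at the
integers. Placing the restrictions $\varphi_n|_{[-j,j]}$, $n,j\ge1$, side by
side, and extending by zero, we obtain a Lipschitz function $\varphi$ with
$|\varphi|\le1$. Every $\varphi_n$ is a locally uniform limit of translates of
$\varphi$.

Suppose that $T=-\infty$, and let
$\Lambda:=\sup_{t\in[-1,0]}\|\partial_xu_t\|_\infty$. The translates of $u$
are $\Lambda$-Lipschitz in $x$, and the equation makes them equicontinuous in
$t$. The nonlinear term is $\partial_x(u^2/2)$, so their locally uniform
limits are again weak solutions. Hence the solution $u^n$ with terminal value
$\varphi_n$ exists on $[-1,0]$ and is $\Lambda$-Lipschitz in $x$. By
uniqueness and \eqref{sup}, it is $\eps_n$-periodic and bounded by $\eps_n$.

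Put $U^n_t(x):=u^n_t(\eps_nx)/\eps_n$. This function is $1$-periodic,
$\Lambda$-Lipschitz and bounded by $1$. For $j\le n$ the ratio $\eps_j/\eps_n$
is an integer, so these jumps act trivially on it. Thus
$\partial_tU^n+\cL_nU^n+\partial_x((U^n)^2/2)=0$ weakly, where
\[
\cL_n\chi(x):=\sum_{j>n}\eps_j^{-3/2}
\big[\chi(x+\eps_j/\eps_n)+\chi(x-\eps_j/\eps_n)-2\chi(x)\big].
\]
Since $\eps_{n+1}=\eps_n^5$,
\[
\|\cL_n\chi\|_\infty\le\|\chi''\|_\infty\,\eps_n^{-2}\sum_{j>n}\eps_j^{1/2}\to0 .
\]
By the same compactness argument, a subsequence of $(U^n)$ converges to a
Lipschitz solution of $\partial_tU+U\partial_xU=0$ on $[-1,0]$ with
$U_0(x)=\sin2\pi x$. Such a solution is constant along the lines
$t\mapsto x+t\sin2\pi x$. The lines from $x=0$ and $x=1/4$ meet at $t=-1/4$
and carry the values $0$ and $1$. This is a contradiction.
\end{proof}

Combining Theorems \ref{Main} and \ref{Blow} gives two exact criteria. The
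first contains \eqref{order} as the case of equal indices.

\begin{corollary}\label{iff}
\textup{(i)} Suppose that $\Rp(\xi)\asymp\sum_{i=1}^d|\xi_i|^{\alpha_i}$ as
$|\xi|\to\infty$, with $\alpha_i\in(0,2]$. Then $L$ is regularizing if and
only if $\min_i\alpha_i\ge1$.

\textup{(ii)} Suppose that $A=0$ and $\nu(\dif z)=j(|z|)\,\dif z$ with $j$
nonincreasing. Then $L$ is regularizing if and only if
$\int_{|z|\le1}|z|\,\nu(\dif z)=\infty$.
\end{corollary}

\begin{proof}
(i) If $\min_i\alpha_i\ge1$, apply Theorem \ref{Main}(i). If $\alpha_i<1$,
then $\int_1^\infty\Rp(re_i)r^{-2}\,\dif r<\infty$, where $e_i$ is the $i$th
coordinate vector. Since $\int_1^\infty(1-\cos rw)r^{-2}\,\dif r\ge c|w|$ for
$|w|\le1$, Theorem \ref{Blow}(i) applies with $\theta=e_i$.

(ii) We may take $j$ right-continuous. Let
$\mu(\dif\rho):=-|B(0,\rho)|\,\dif j(\rho)$ on $(0,1]$, and $z_\rho:=0$. Then
$\int U_\rho\,\mu(\dif\rho)$ has density $(j(|z|)-j(1))1_{|z|<1}$, and its
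first absolute moment is $\frac d{d+1}\int\rho\,\mu(\dif\rho)$. So Theorem
\ref{Main}(iii) applies when $\int_{|z|\le1}|z|\,\nu(\dif z)=\infty$, and
Theorem \ref{Blow}(i) applies otherwise.
\end{proof}

\begin{remark}\label{open}
Let $A=0$, and let $\nu$ be equal to the right side of (S$_\beta$), now with
any $\beta>0$. If $\beta>1$, blow-up occurs for every $\Sigma$, by Theorem
\ref{Blow}(i). If $\beta\le1$ and $\Sigma$ is the uniform measure, all
solutions are global by Theorem \ref{Main}(iii). For a general nondegenerate
$\Sigma$ we have proved global existence only for $\beta<1/(2d^2+2d+4)$, and
we do not expect this bound to be optimal. The exact threshold for singular
$\Sigma$ in dimension $d\ge2$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADV} N. Alibaud, J. Droniou and J. Vovelle, Occurrence and
non-appearance of shocks in fractal Burgers equations,
\emph{J. Hyperbolic Differ. Equ.} \textbf{4} (2007), 479--499.

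\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin,
Disorder, entropy and harmonic functions, \emph{Ann. Probab.} \textbf{43}
(2015), 2332--2373.

\bibitem{CZ} Z.-Q. Chen and X. Zhang, H\"older estimates for
nonlocal-diffusion equations with drifts, \emph{Commun. Math. Stat.}
\textbf{2} (2014), 331--348.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by
multiplicative stable-like L\'evy processes, \emph{Trans. Amer. Math. Soc.}
\textbf{374} (2021), 7621--7655.

\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, Global
well-posedness of slightly supercritical active scalar equations,
\emph{Anal. PDE} \textbf{7} (2014), 43--72.

\bibitem{DF} A. Debussche and N. Fournier, Existence of densities for
stable-like driven SDE's with H\"older continuous coefficients,
\emph{J. Funct. Anal.} \textbf{264} (2013), 1757--1778.

\bibitem{DDL} H. Dong, D. Du and D. Li, Finite time singularities and global
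well-posedness for fractal Burgers equations, \emph{Indiana Univ. Math. J.}
\textbf{58} (2009), 807--821.

\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some
one-dimensional processes, \emph{Bernoulli} \textbf{16} (2010), 343--360.

\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable,
\emph{Ann. Inst. Fourier} \textbf{13} (1963), 203--210.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, Blow up and
regularity for fractal Burgers equation, \emph{Dyn. Partial Differ. Equ.}
\textbf{5} (2008), 211--240.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for
the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.}
\textbf{167} (2007), 445--453.

\bibitem{LZ} Y. Li and G. Zhao, On the Schauder estimates for non-local
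equations with drift: The supercritical case, arXiv:2608.09051.

\bibitem{MX} C. Miao and L. Xue, On the regularity issues of a class of
drift-diffusion equations with nonlocal diffusion, arXiv:1507.04806.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge Univ. Press, Cambridge, 1999.

\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang, Coupling property and
gradient estimates of L\'evy processes via the symbol, \emph{Bernoulli}
\textbf{18} (2012), 1128--1149.

\bibitem{Si1} L. Silvestre, On the differentiability of the solution to the
Hamilton--Jacobi equation with critical fractional diffusion,
\emph{Adv. Math.} \textbf{226} (2011), 2020--2039.

\bibitem{Si2} L. Silvestre, H\"older estimates for advection
fractional-diffusion equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}
\textbf{11} (2012), 843--855.

\bibitem{Z1} X. Zhang, Stochastic functional differential equations driven by
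L\'evy processes and quasi-linear partial integro-differential equations,
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 2505--2538.

\bibitem{Z2} X. Zhang, $L^p$-maximal regularity of nonlocal parabolic
equations and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} \textbf{30} (2013), 573--614.

\bibitem{Z3} X. Zhang, Well-posedness of fully nonlinear and nonlocal critical
parabolic equations, arXiv:1111.1874.

\end{thebibliography}

\end{document}
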